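# Embedded stationary surfaces of every finite topology with least total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge0$ and $r\ge1$ we construct a complete, properly embedded, spacelike surface of zero mean curvature in the Lorentz space $\mathbb R^4_1$ with genus $g$, $r$ regular ends, and the least total curvature that this topology allows. The one-ended construction also works in Euclidean $\mathbb R^4$. There it gives embedded, non-holomorphic minimal surfaces of every genus $g$ with total curvature $4\pi(g+1)$. We also disprove the multiplicity conjecture of Xie and Ma, and show that their second type of Chen–Gackstatter torus does not exist.

## 1. Introduction

Write $\langle X,X\rangle=X_1^2+X_2^2+X_3^2+\sigma X_4^2$, with $\sigma=-1$ for $\mathbb R^4_1$ and $\sigma=1$ for $\mathbb R^4$. Let $M$ be a connected compact Riemann surface of genus $g$ with $r$ points removed. We consider maps $X=\operatorname{Re}\int\Phi$, where $\Phi$ is a $\mathbb C^4$-valued holomorphic 1-form on $M$ with
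$$\langle\Phi,\Phi\rangle=0,\qquad \langle\Phi,\bar\Phi\rangle>0,\qquad \operatorname{Re}\oint\Phi=0\ \text{ on every cycle}.$$
These are the conformal spacelike immersions of zero mean curvature. In $\mathbb R^4_1$ they are called *stationary*.

A puncture is a *regular end of multiplicity* $d\ge1$ if, in a local coordinate, $\Phi=(v+O(\zeta))\zeta^{-d-1}d\zeta$ with $\langle v,\bar v\rangle>0$. All ends in this paper are regular. Then $X$ is complete and proper, and Gauss–Bonnet gives the total curvature
$$-\int K=2\pi\Big(2g-2+r+\sum d_j\Big).\tag{1}$$
In $\mathbb R^4_1$ this is a multiple of $4\pi$ [LMWW], so a single end has odd multiplicity. If that multiplicity is 1, the coordinates span only two dimensions modulo constants, and the surface is a plane. Every other stationary surface therefore satisfies
$$-\int K\ \ge\ 4\pi\big(g+\max\{1,r-1\}\big).\tag{2}$$

### Previous results

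In $\mathbb R^3$, embeddedness strongly restricts the topology of a complete minimal surface of finite total curvature. One end forces a plane, and two ends force a catenoid [Sc]. Genus zero forces one of these two [LR]. The number of ends is bounded in terms of the genus [MPR]. Immersed one-ended surfaces with total curvature $4\pi(g+1)$ exist in every genus [CG, Sa, WW], but they are never embedded.

In $\mathbb R^4_1$, Liu, Ma, Wang and Wang [LMWW] found embedded examples of genus zero. Xie and Ma [XM] deformed the Chen–Gackstatter torus into $\mathbb R^4_1$ and left four problems open.

1. Is there an embedded torus with one end and total curvature $8\pi$?
2. Is there a torus with two catenoidal ends?
3. Does every point of a non-planar surface have fewer than $\sum d_j$ preimages? They conjectured that it does. In Euclidean space this follows from the monotonicity formula.
4. Is there a one-ended torus of total curvature $8\pi$ whose Gauss maps ramify at the end? This is their "Case 2".

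In $\mathbb R^4$, Soret and Ville [SV] constructed non-holomorphic one-ended minimal tori of total curvature $8\pi$. They showed that their square tori are not embedded and asked whether their rectangular tori are. Holomorphic curves with one end of multiplicity 3 are cubics, so they have genus at most one.

To my knowledge, the only embedded surfaces of positive genus known to attain (2) were those lying in $\mathbb R^3$. I know of no earlier surface of positive genus as in Theorem B below.

### New results

**Theorem A.** *For every $g\ge0$ and $r\ge1$ there is a complete, properly embedded stationary surface in $\mathbb R^4_1$ of genus $g$, with $r$ regular ends, for which equality holds in (2). For $r=2$ both ends are catenoidal, that is, they have multiplicity one and nonzero flux.*

**Theorem B.** *For every $g\ge0$ there is a complete, properly embedded minimal surface in Euclidean $\mathbb R^4$ of genus $g$, with one end and total curvature $4\pi(g+1)$, which is not holomorphic for any orthogonal complex structure.*

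**Theorem C.** *There is a stationary surface in $\mathbb R^4_1$ of genus zero, with three regular ends of multiplicity one, which has a triple point.*

**Theorem D.** *The Gauss maps of a stationary torus in $\mathbb R^4_1$ with one regular end and total curvature $8\pi$ are unramified at the end.*

So the answers to the four problems are yes, yes, no and no. None of the topological restrictions above survives in $\mathbb R^4_1$, even at least total curvature.

Sections 2–5 are independent, and each has its own notation. We use the following consequence of Brouwer degree: if continuous maps converge uniformly near a nondegenerate zero of their smooth limit, then they have zeros converging to it.

## 2. One end

We start from a surface of Chen–Gackstatter type in $\mathbb R^3$, with the Weierstrass data of [Sa, WW]. We then add a small fourth coordinate that separates all its double points. For genus zero this was done in [LMWW, SV].

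The difficulty is to keep the periods closed. We do not need the starting surface to be nondegenerate. Instead we show that its period problem has degree $\pm1$ in the real directions and is nondegenerate in the imaginary directions.

Fix $g\ge1$. For $g=0$ there are no periods, and §§2.3–2.4 apply with $A=x$, $B=1$.

### 2.1 The real period problem

Let
$$\mathcal V=\Big\{a\in\mathbb R^{2g+1}:\sum_{j=0}^{2g}(-1)^ja_j=0\Big\},\qquad \mathcal U=\{a\in\mathcal V:a_0<\dots<a_{2g}\}.$$
For $a\in\mathcal U$ put $I_j=(a_{j-1},a_j)$ and
$$A=\prod_{j\text{ even}}(x-a_j),\qquad B=\prod_{j\text{ odd}}(x-a_j),\qquad R=A/B.$$
The zeros and poles of $R$ interlace, so there are $m_j>0$ with
$$R=x-\sum_{j\text{ odd}}\frac{m_j}{x-a_j},\qquad \frac1R=\sum_{j\text{ even}}\frac{m_j}{x-a_j}.\tag{3}$$
Thus $R$ preserves the upper half-plane $\mathbb H$ and increases strictly between its poles.

For $\frac12\le\alpha<1$ and $1\le j\le 2g$ define
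$$\ell_j^\pm(a,\alpha)=c_\alpha\int_{I_j}|R|^{\pm\alpha}dx,\qquad c_\alpha=\frac{\sin\pi\alpha}{\pi\alpha}.$$
Since $c_\alpha/(1-\alpha)\to1$, these functions extend continuously to $\alpha=1$. There $\ell_j^+$ is the number $m_k$ at the odd endpoint of $I_j$, and $\ell_j^-$ is the one at the even endpoint. Put $F=\ell^+-\ell^-\in\mathbb R^{2g}$.

**Proposition 1.** *The map $F(\cdot,\frac12):\mathcal U\to\mathbb R^{2g}$ has a compact zero set and degree $\pm1$ over $0$.*

*Proof.* We show that $F(\cdot,1)$ has a single, nondegenerate zero, and that the zero set of $F$ in $\mathcal U\times[\frac12,1]$ is compact. Homotopy invariance of the degree then gives the result.

**Step 1: $\alpha=1$.** The equation says that all $m_j$ are equal. Since $\sum_{j\text{ even}}m_j=1$, their common value is $\kappa=1/(g+1)$. Then (3) reads $A=xB-\kappa B'$ and $B=\kappa A'$. Hence
$$\mathcal LA:=\kappa^2A''-\kappa xA'+A=0 .$$
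We have $\mathcal Lx^n=(1-\kappa n)x^n+$ lower terms. So the only polynomial solutions are the multiples of the Hermite polynomial $He_{g+1}(x/\sqrt\kappa)$. Its roots are real and simple, so it gives exactly one zero of $F(\cdot,1)$.

If $\dot a$ is in the kernel of the differential, the same computation gives $\dot m_j=0$, $\dot B=\kappa\dot A'$ and $\mathcal L\dot A=0$. As $\deg\dot A\le g$, we get $\dot a=0$.

**Step 2: even blocks.** A *block* is a set of consecutive points $a_p,\dots,a_q$. For a block of even size write
$$R=ST,\qquad S=\prod_{k=p}^q(x-a_k)^{(-1)^k}.$$
We claim:

$(*)$ *If $F(a,\alpha)=0$ and $\alpha<1$, then $|T|=1$ somewhere in $[a_p,a_q]$.*

The function $S$ is negative exactly on $E=I_{p+1}\cup I_{p+3}\cup\dots\cup I_q$. So the principal powers $S^{\alpha}$ and $S^{-\alpha}$ are holomorphic off $\bar E$. At infinity, $S=1\pm|E|/x+\cdots$. Contracting a large circle onto $E$ gives
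$$c_\alpha\int_E|S|^{\alpha}=c_\alpha\int_E|S|^{-\alpha}=|E|.$$
If $|T|>1$ on all of $[a_p,a_q]$, summing over the intervals in $E$ would give $\sum\ell_j^+>|E|>\sum\ell_j^-$. The case $|T|<1$ is symmetric. This proves $(*)$.

**Step 3: compactness.** Take a sequence of zeros with $\alpha<1$. Pass to a subsequence such that $\alpha$ converges, and such that each block $K$ of at least two points converges after translation and rescaling to diameter 1. Call the groups of points of $K$ with a common limit its *clusters*. There are at least two. Let $\delta_K$ be the diameter of $K$ and $a_K$ its first point. We write $\asymp$ for comparability along the sequence.

Suppose that $K$ is the whole set or one of its clusters. Then
$$|R(a_K+i\delta_K)|\asymp1.\tag{4}$$
To see this, apply $(*)$ to an even cluster of $K$ or, if there is none, to the union of two adjacent clusters. On the convex hull of that block we have $|T|\asymp|T(a_K+i\delta_K)|$. Also $|S(a_K+i\delta_K)|\asymp1$. This gives (4).

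For the whole set, the left side of (4) is $\asymp\delta_K$. So the diameter is $\asymp1$. Since $a\in\mathcal U$ implies $a_0\le0\le a_{2g}$, we may assume that $a$ converges. For a cluster $K$ of odd size at least 3, the left side of (4) is $\asymp\delta_K^{\pm1}$ with $\delta_K\to0$, which is impossible. So every cluster of the whole set is a single point or has even size.

Suppose an even cluster exists. The total number of points is odd, so some even cluster $K$ is adjacent to a single point. Let $I=(u,v)$ be the interval between them. Replacing $R$ by $1/R$ and $x$ by $-x$ if necessary, we may assume that the single point is $u$, that it is a zero of $R$, and that $v\in K$ is a pole.

Write $R=ST$ for the block $K$. Near $\bar I$, $T$ converges uniformly to the product $R_\infty$ of the factors belonging to the single points. The zeros and poles of $R_\infty$ still interlace. So $|R_\infty|$ increases from $0$ along the limit of $I$, and by $(*)$ it equals 1 at the right endpoint. On $I$, a telescoping product gives
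$$1\le|S|\le1+\frac{\delta_K}{v-x}.$$
Since $c_\alpha\asymp1-\alpha$, it follows that
$$0=c_\alpha\int_I\big(|R|^{-\alpha}-|R|^\alpha\big)\ \ge\ c_\alpha\int_I\big(|R|^{-\alpha}-|T|^\alpha\big)-O(\delta_K^{1/2}).$$
For a small fixed $\eta$, the last integrand is at least a positive constant times $(x-u)^{-\alpha}$ on $(u,u+\eta)$. The contribution of that part is bounded below by a positive constant. On the rest of $I$, the integrand is bounded below and has a nonnegative pointwise limit. Fatou's lemma now gives a contradiction.

Hence all clusters are single points, and the limit lies in $\mathcal U$. ∎

### 2.2 The imaginary directions

From now on $\alpha=\frac12$. On $\mathbb H$ let $G=\sqrt R$, with values in the open first quadrant, and write $x=s+it$.

**Lemma 2.** *The differential $J(a)$ of $\ell^++\ell^-$ is invertible at every $a\in\mathcal U$.*

*Proof.* On $\mathbb H$ put
$$W=\frac12\Big(\int_{a_0}^xG\,dx+\overline{\int_{a_0}^x G^{-1}dx}\Big),\qquad Y=(W,t)\in\mathbb C\times\mathbb R .$$
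Then $Y$ is a conformal minimal immersion with unit normal $N=(2iG,1-|G|^2)/(1+|G|^2)$, and $W_s=\frac12(1+|G|^{-2})G$. On the real axis $G$ is alternately real and imaginary. So $W$ maps the real axis onto a staircase with one vertical and one horizontal infinite edge. Its finite edges have lengths $(\ell_j^++\ell_j^-)/(2c_{1/2})$.

Suppose $J\dot a=0$. Then the corners $W(a_j)$ do not move to first order. Let $\dot Y=(\dot W,0)$ be the variation at fixed $x$, and set
$$f=\frac{\operatorname{Im}(\bar G\dot W)}{\operatorname{Re}G+\operatorname{Im}G}.$$
This is the Jacobi field $\langle\dot Y,N\rangle$ divided by the positive Jacobi field $f_0=\langle(i-1,0),N\rangle$. Hence $\operatorname{div}(f_0^2\nabla f)=0$. We check that $f$ tends to zero at every boundary point.

- On the open edges, $\dot W$ is parallel to $G$, so $f=0$.
- Near $a_j$ we have $\dot W=-\dot a_jW_s+O(|x-a_j|^{1/2})$. Since $\operatorname{Im}(\bar GW_s)=0$, we get $f\to0$.
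- At infinity, $\dot G/G=O(|x|^{-2})$ because $\dot a\in\mathcal V$. So $|\nabla\dot W|=O(|x|^{-3/2})$, and $\dot W$ has a limit. The limit is parallel to both infinite edges, so it is zero.

By the maximum principle, $f=0$. Thus $\dot Y=vY_s$ for a real function $v$. Differentiating the conformality relation gives
$$0=\langle Y_x,\dot Y_x\rangle=v_x\langle Y_x,Y_{\bar x}\rangle,$$
so $v$ is constant. Since $\dot W\to0$ at infinity and $|W_s|\ge1$, the constant is zero. Therefore $\dot G=0$ and $\dot a=0$. ∎

### 2.3 Adding the fourth coordinate

Let $D$ be a monic complex polynomial with $2g+1$ simple roots. The curve $M_D=\{y^2=D(x)\}$ has genus $g$ and one puncture. Near the puncture we use the coordinate $z\to\infty$ with $x=z^2$ and $y\sim z^{2g+1}$.

The real parts of the periods of a holomorphic differential on the compact curve can be prescribed freely, and they determine it. So there is a unique polynomial $C=C_D$ of degree $g$, with leading coefficient $(1-i)/2$, such that $C\,dx/y$ has imaginary periods. It depends smoothly on $D$. Integrating from a branch point gives a harmonic function, odd in $y$:
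$$h=\operatorname{Re}\int C\,\frac{dx}y=\operatorname{Re}z+\operatorname{Im}z+O(1/|z|).$$

Choose a convex open set $\Omega\Subset\mathcal U$ containing the zeros of $F$. Allow the roots of $A$ and $B$ to be the complex numbers $a_j+ib_j$, where $a\in\bar\Omega$, $b\in\mathcal V$, $|b|\le\delta$, and $\delta$ is small. For small $\varepsilon$, the implicit function theorem gives a monic $D$ near $AB$ with
$$D+\sigma\varepsilon^2C_D^2=AB .$$
On $M_D$ define
$$\Phi=\Big(\frac{B-A}2,\ \frac{A+B}{2i},\ y,\ \varepsilon C\Big)\frac{dx}y .$$
Then $\langle\Phi,\Phi\rangle=0$, and
$$\langle\Phi,\bar\Phi\rangle=\Big(\tfrac12|A|^2+\tfrac12|B|^2+|D|+\sigma\varepsilon^2|C|^2\Big)\Big|\frac{dx}{y}\Big|^2 .$$
Since $A$ and $B$ are coprime and $\deg C<\deg A$, this is positive for small $\varepsilon$. The end is regular of multiplicity 3.

The coordinates $X_3=\operatorname{Re}x$ and $X_4=\varepsilon h$ are single-valued. Let $\gamma_j$ be the cycle obtained by lifting a loop around $I_j$. These cycles form a homology basis, and the remaining period conditions are
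$$\oint_{\gamma_j}A\,\frac{dx}y-\overline{\oint_{\gamma_j}B\,\frac{dx}y}=0,\qquad 1\le j\le 2g.\tag{5}$$
For $\varepsilon=0$ and $b=0$ we have $A/y=G$ and $B/y=1/G$. Extend $\ell^\pm$ holomorphically in $a$. Up to a constant factor in each component, the left side of (5) at $\varepsilon=0$ is then
$$\ell^+(a+ib)-\overline{\ell^-(a+ib)}=F(a)+iJ(a)b+O(|b|^2).$$

Join this map linearly to $F(a)+iJ(a)b$. By Lemma 2, if $\delta$ is small, every zero during this homotopy has $b=0$ and $F(a)=0$. Since $\Omega$ is convex, we can further deform $J(a)$ to a constant invertible matrix. By Proposition 1, the map has degree $\pm1$ on $\Omega\times\{|b|<\delta\}$.

Consequently (5) has a solution for every small $\varepsilon$. As $\varepsilon\to0$, these solutions accumulate only at real zeros of $F$.

### 2.4 Embeddedness

Normalize $X_1$ and $X_2$ to vanish at a branch point. It suffices to show that $Z=(X_1,X_2,X_3,h)$ is injective.

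**Lemma 3.** *If $\varepsilon=0$, $b=0$ and $F(a)=0$, then $Z$ is an injective immersion.*

*Proof.* The first three coordinates already form an immersion. The involutions
$$\tau_1(x,y)=(\bar x,-\bar y),\qquad \tau_2(x,y)=(\bar x,\bar y)$$
act on $(X_1,X_2,X_3)$ by changing the sign of $X_1$ and of $X_2$, respectively. Every point over the real axis is fixed by one of them, so $X_1$ or $X_2$ vanishes there. On the sheet over $\mathbb H$ where $A/y=G$,
$$\partial_tX_1=\tfrac12(1+|G|^{-2})\operatorname{Im}G>0,\qquad \partial_tX_2=\tfrac12(1+|G|^{-2})\operatorname{Re}G>0 .$$
So on each level set of $X_3=s$, one of $|X_1|$ and $|X_2|$ is a strictly increasing function of $|t|$ that vanishes at $t=0$.

Suppose $Z(p)=Z(p')$ with $p\ne p'$. By the above, $p'$ is $\tau_1p$, $\tau_2p$ or $\tau_1\tau_2p$. In the last case $X_1(p)=X_2(p)=0$, so $t=0$ and $p$ is fixed by one of the involutions. Thus in all cases $p'=\tau_kp$ for some $k$.

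Now regard $G=A/y$ as a function on the whole curve. The harmonic function $h-h\circ\tau_1$ vanishes on the fixed set of $\tau_1$, which is $G^{-1}(i\mathbb R\cup\{\infty\})$. At the end it equals $2\operatorname{Re}z+o(1)$, and there $\operatorname{Re}z$ has the sign of $\operatorname{Re}G$. By the strong maximum principle, it is positive where $\operatorname{Re}G>0$ and negative where $\operatorname{Re}G<0$. In the same way, $h-h\circ\tau_2$ has the sign of $\operatorname{Im}G$.

So $h(p)=h(\tau_kp)$ forces $\tau_kp=p$, a contradiction. ∎

Suppose now that $Z$ identifies two distinct points for a sequence of solutions with $\varepsilon\to0$. A subsequence of these maps converges smoothly on compact sets to a map as in Lemma 3. So the two points cannot both stay bounded. At the end we have, uniformly,
$$d(X_1-iX_2)=-z^2dz+O(|dz|),\qquad X_3=\operatorname{Re}z^2,\qquad h=\operatorname{Re}\big((1-i)z\big)+o(1).$$
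Hence, along a subsequence, both points $z,z'$ tend to infinity, $z/|z|\to u$, and $z'/z\to\omega$ with $\omega^3=1$.

If $\omega=1$, integrating along the segment from $z$ to $z'$ gives $z^2(z'-z)(1+o(1))=0$, which is false.

If $\omega\neq1$, the last two coordinates give
$$\operatorname{Re}\big(u^2(1-\omega^2)\big)=0,\qquad \operatorname{Re}\big((1-i)u(1-\omega)\big)=0 .$$
Put $v=\omega^2u$. Since $\omega-\omega^2$ is imaginary, these equations say that $v^2$ and $(1-i)v$ are both real. This is impossible, because $(1-i)^2=-2i$.

So $X$ is an embedding for small $\varepsilon>0$. By (1), its total curvature is $4\pi(g+1)$. This proves Theorem A for $r=1$.

For a holomorphic curve in $\mathbb R^4$, the components of $\Phi$ span at most two complex dimensions. Here $A$, $B$ and $y$ are linearly independent. This proves Theorem B. ∎

## 3. Two or more ends

Let $r\ge2$ and $\sigma=-1$. We join $r$ nearly horizontal planes by small catenoidal necks, using Traizet's method of opening nodes [T].

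In $\mathbb R^3$, necks joining the same two planes attract each other. We tilt the planes in the time direction. This creates an opposing force which balances the necks, and it also keeps the ends disjoint.

### 3.1 The surface and its differentials

Take sheets $\mathbb C_1,\dots,\mathbb C_r$, each with coordinate $z$. Put $n=g+1$ and $N=n+r-2$. There are $N$ necks. Necks $1,\dots,n$ have level 1, and there is one neck of each level $2,\dots,r-1$.

A neck $k$ of level $j$ has two real *nodes* $a_k\in\mathbb C_j$ and $b_k\in\mathbb C_{j+1}$, and a size $t_k=\varepsilon^2\rho_k>0$. Let $\Omega_j$ be $\mathbb C_j$ minus the open discs of radius $\sqrt{t_k}$ about its nodes. Glue the sheets by
$$(z-a_k)(z'-b_k)=t_k .$$
The result $M$ has genus $g$ and $r$ punctures.

All parameters other than $\varepsilon$ will stay in a compact set on which $\rho_k>0$ and the nodes of each sheet are distinct. Fix $\delta$ so that the discs $D_p$ of radius $\delta$ about the nodes $p$ have disjoint closures.

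For a node $p$ of neck $k$, let $p^*$ be the other node, and put $t_p=t_k$ and $\rho_p=\rho_k$. For a vector of residues $\gamma\in\mathbb R^N$, put $\gamma_{a_k}=-\gamma_k$ and $\gamma_{b_k}=\gamma_k$. Sums over $p$ run over the nodes of the sheet in question.

Given $\lambda\in\mathbb R^r$ and $\gamma\in\mathbb R^N$, define a form $\omega[\lambda,\gamma]$, equal to $f_j\,dz$ on $\Omega_j$, by
$$f_j=\lambda_j+\sum_{p}\left(\frac{\gamma_p}{z-p}-\frac{t_p}{(z-p)^2}\,e_{p^*}\Big(p^*+\frac{t_p}{z-p}\Big)\right).$$
Here $e_p$ is required to equal $f_j$ minus its $p$-th summand on $D_p$. This is a linear fixed point equation for the bounded holomorphic functions $e_p$, and its operator has norm $O(\varepsilon^2)$. For small $\varepsilon$ it has a unique solution. The solution is continuous in the parameters, is real on the real axis, and satisfies
$$e_p=\lambda_j+\sum_{p'\ne p}\frac{\gamma_{p'}}{z-p'}+O\big(\varepsilon^2(|\lambda|+|\gamma|)\big).$$
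Near a neck, put $\zeta=z-p$ and $\zeta^*=t_p/\zeta$. The expressions on both sheets equal
$$\gamma_p\,\frac{d\zeta}\zeta+e_p(p+\zeta)\,d\zeta+e_{p^*}(p^*+\zeta^*)\,d\zeta^* .$$
So $\omega[\lambda,\gamma]$ is a holomorphic form on $M$, with period $2\pi i\gamma_p$ around $p$.

Take further parameters $\mu\in\mathbb R^r$ and $\varphi,c,s\in\mathbb R^N$. Put
$$\Lambda=\log(1/\varepsilon),\qquad \tau_j=2j,\qquad \lambda_j=(1-\varepsilon^2\mu_j^2+\varepsilon^2\Lambda\tau_j^2)^{1/2},$$
and define
$$\Phi_1=\omega[\lambda,\varepsilon^2\varphi],\quad \Phi_2=-i\,\omega\big[((-1)^j)_j,0\big],\quad \Phi_3=\varepsilon\,\omega[\mu,c],\quad \Phi_4=\varepsilon\sqrt\Lambda\,\omega[\tau,s/\Lambda].$$
Let $\nu(z)$ be the distance to the nearest node, so that $\nu\ge\text{const}\cdot\varepsilon$ on $\Omega_j$. Uniformly on $\Omega_j$,
$$\begin{aligned}
\Phi_1/dz&=\lambda_j+\sum\frac{\varepsilon^2\varphi_p}{z-p}-\sum\frac{t_p}{(z-p)^2}+O(\varepsilon^3/\nu^2),\\
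\Phi_2/dz&=-i(-1)^j\Big(1+\sum\frac{t_p}{(z-p)^2}\Big)+O(\varepsilon^3/\nu^2),\\
\Phi_3/dz&=\varepsilon\Big(\mu_j+\sum\frac{c_p}{z-p}+O(\varepsilon^2/\nu^2)\Big),\\
\Phi_4/dz&=\varepsilon\sqrt\Lambda\Big(\tau_j+\frac1\Lambda\sum\frac{s_p}{z-p}+O(\varepsilon^2/\nu^2)\Big).
\end{aligned}\tag{6}$$
In particular, $\Phi_1+i(-1)^j\Phi_2=(2+O(\varepsilon))\,dz$ and $\Phi_4=O(\Lambda^{-1/2})\,dz$. So $\langle\Phi,\bar\Phi\rangle\ge|dz|^2$ for small $\varepsilon$. Once conformality and the period conditions hold, the surface is therefore spacelike, with $r$ regular ends of multiplicity one.

### 3.2 Conformality

Write $\langle\Phi,\Phi\rangle=\varepsilon^2q\,dz^2$ on each sheet. The choice of $\lambda_j$ gives $q(\infty)=0$. For small $\varepsilon$, conformality follows from the $3N$ real equations
$$\frac1{2\pi i}\oint_{\partial D_{a_k}}(z-a_k)\,q\,dz=\frac1{2\pi i}\oint_{\partial D_{a_k}}q\,dz=\frac1{2\pi i}\oint_{\partial D_{b_k}}q\,dz=0.\tag{7}$$

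To see this, expand $\langle\Phi,\Phi\rangle=\sum_m\kappa_m\zeta^m(d\zeta/\zeta)^2$ in a neck. Equations (7) say that $\kappa_0=\kappa_1=\kappa_{-1}=0$. The principal part of $q$ at $p$ is then $t_p^2\zeta^{-4}$ times the regular part of $q$ at $p^*$, evaluated at $\zeta^*=t_p/\zeta$.

Let $\|q\|$ be the maximum of $|q|$ on all the circles $\partial D_p$. By Cauchy's formula, each principal part is $O(\varepsilon^4\|q\|)$ for $|\zeta|\ge\delta$. On each sheet $q$ is the sum of its principal parts. Hence $\|q\|=O(\varepsilon^4\|q\|)$, and $q=0$.

By (6), on these circles $q$ converges uniformly as $\varepsilon\to0$ to
$$2\sum\frac{\varphi_p-\tau_js_p}{z-p}-4\sum\frac{\rho_p}{(z-p)^2}+\Big(\mu_j+\sum\frac{c_p}{z-p}\Big)^2-\mu_j^2 .$$
For a node $p\in\mathbb C_j$ put $E_p=\mu_j+\sum_{p'\ne p}c_{p'}/(p-p')$. For a neck $k$ of level $j$, the limit of (7) is equivalent to
$$4\rho_k=c_k^2,\qquad \varphi_k=\tau_js_k-c_kE_{a_k},\qquad c_k(E_{b_k}-E_{a_k})=2s_k.\tag{8}$$

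### 3.3 Periods and solution of the equations

The periods around the necks, and hence around the ends, are imaginary by construction. We will have $a_1<\dots<a_n$ and $b_1<\dots<b_n$, with all other nodes to their right.

The remaining $g$ cycles run along the real axis of $\Omega_1$ from neck $k$ to neck $k+1$, for $k<n$, and return along the real axis of $\Omega_2$. The period of $\Phi_2$ on such a cycle is imaginary. Write $\Delta a=a_{k+1}-a_k$, and similarly for $b$, $c$ and $s$. By (6), the real periods of $\Phi_1$, $\Phi_3/(\varepsilon\Lambda)$ and $\Phi_4/(\varepsilon\sqrt\Lambda)$ converge uniformly to
$$\Delta a-\Delta b,\qquad 2\Delta c,\qquad 2\Delta a-4\Delta b+2\Delta s.\tag{9}$$

Put $C_j=nj(r-j)/(r-1)$ for $0\le j\le r$, and let $L$ be a large constant. We impose
$$b_1=s_1=a_1,\qquad c_1=1,\qquad \mu_1=\mu_2=0 .$$
For the neck $k$ of level $j\ge2$ we impose
$$a_k=b_k=jL,\qquad c_k=C_j,\qquad s_k=0 .$$
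This leaves $3N+3g$ unknowns: $\rho$, $\varphi$, $a_1,\dots,a_n$, $\mu_3,\dots,\mu_r$, and $b_k,c_k,s_k$ for $2\le k\le n$. There are equally many equations, and the limit system is triangular.

First, the vanishing of (9) gives $b_k=s_k=a_k$ and $c_k=1$ for $k\le n$. The last equation in (8) at level 1 becomes
$$2\sum_{l\le n,\ l\ne k}\frac1{a_k-a_l}-\frac{C_2}{a_k-2L}=2a_k.\tag{10}$$
For $L=\infty$, this is the critical point equation of
$$\sum a_k^2-2\sum_{k<l}\log(a_l-a_k).$$
On $\{a_1<\dots<a_n\}$ this function is proper, is bounded below, and has positive definite Hessian. So it has a nondegenerate minimum. (This is Stieltjes' characterization of the zeros of a Hermite polynomial; compare [TW].) Fix $L$ so large that (10) has a nondegenerate solution with $a_n<L$.

Next, the last equation in (8) at levels $2,\dots,r-1$ determines $\mu_3,\dots,\mu_r$ in turn. The first two equations determine $\rho$ and $\varphi$.

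The limit system thus has a nondegenerate zero. For all small $\varepsilon$, the exact system has a solution, and these solutions converge to that zero. We obtain stationary surfaces $X$ with total curvature $4\pi(g+r-1)$.

The Lorentzian signature enters through the sign on the right of (10). With the opposite sign there is no solution when $r=2$ and $n\ge2$.

### 3.4 Embeddedness

Put $\ell=\log(2+|z|)$. Integrating (6) and matching across the necks gives, on $\Omega_j$ and after a translation,
$$\begin{aligned}
&X_1=\lambda_j\operatorname{Re}z+O(\varepsilon\ell),\qquad X_2=(-1)^j\operatorname{Im}z+O(\varepsilon),\\
&X_3/\varepsilon=H_j+\mu_j\operatorname{Re}z+\sum c_p\log|z-p|+O(\varepsilon),\\
&X_4/(\varepsilon\sqrt\Lambda)=\tau_j\operatorname{Re}z+O(1+\ell/\Lambda).
\end{aligned}\tag{11}$$
The constants satisfy $H_{j+1}-H_j=2c_k\Lambda+O(1)$ for every neck $k$ of level $j$.

The logarithmic growth $Q_j=\sum_{p\in\mathbb C_j}c_p$ tends to $C_{j-1}-C_j$, which increases strictly with $j$. In particular, both ends have nonzero flux when $r=2$.

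In the coordinate $\xi=(z-a_k)/\sqrt{t_k}$, the form $\Phi/\sqrt{t_k}$ converges locally uniformly on $\mathbb C^*$ to
$$\big(1-\xi^{-2},\ \pm i(1+\xi^{-2}),\ -2/\xi,\ 0\big)\,d\xi ,$$
which defines a catenoid. So, as $\varepsilon\to0$, two distinct points within $O(\varepsilon)$ of the same neck have distinct images.

Suppose that distinct points $z\in\Omega_j$ and $z'\in\Omega_{j'}$, with $j\le j'$, have the same image along a sequence $\varepsilon\to0$. After passing to subsequences there are three cases.

**Case $j=j'$.** By (6),
$$d\big(X_1+i(-1)^jX_2\big)=dz+O(\varepsilon+\varepsilon^2/\nu^2)\,|dz| .$$
Integrate along the segment from $z$ to $z'$, with detours along the boundary circles. This gives $|z-z'|=O(\varepsilon)$. If $\nu(z)/\varepsilon\to\infty$, the same integration gives $|z-z'|=o(|z-z'|)$, which is absurd. Otherwise both points are within $O(\varepsilon)$ of the same neck, which was excluded.

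**Case $j<j'$, with $z$ bounded.** Then $z'$ is bounded and $\operatorname{Re}(z-z')\to0$. By (11), the quantity
$$X_3(z)/\varepsilon-\tfrac12(H_j+H_{j+1})$$
is bounded above. It tends to $-\infty$ unless $z$ is within $O(\varepsilon)$ of a neck of level $j$. Likewise,
$$X_3(z')/\varepsilon-\tfrac12(H_{j'-1}+H_{j'})$$
is bounded below. It tends to $+\infty$ unless $z'$ is within $O(\varepsilon)$ of a neck of level $j'-1$.

Equality of $X_3$ therefore forces $j'=j+1$, with both points within $O(\varepsilon)$ of necks of level $j$. These necks coincide, since $\operatorname{Re}(z-z')\to0$. This was excluded.

**Case $j<j'$, with $z\to\infty$.** Then $|z'|/|z|\to1$. Equality of $X_1$ and of $X_4$ gives
$$\lambda_j\operatorname{Re}z-\lambda_{j'}\operatorname{Re}z'=o(\ell),\qquad \tau_j\operatorname{Re}z-\tau_{j'}\operatorname{Re}z'=o(\ell).$$
Since $\lambda_j,\lambda_{j'}\to1$ and $\tau_j\ne\tau_{j'}$, both real parts are $o(\ell)$. Hence
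$$\big(X_3(z')-X_3(z)\big)/\varepsilon=H_{j'}-H_j+\big(Q_{j'}-Q_j+o(1)\big)\ell>0,$$
a contradiction.

So $X$ is an embedding for small $\varepsilon$. This completes the proof of Theorem A. ∎

## 4. A triple point: proof of Theorem C

Let $\varepsilon>0$ be small and $\Lambda=\log(1/\varepsilon)$. Let $T$ range over a bounded real interval. Define $A$ and $B$ by
$$A=T\varepsilon^2\Lambda,\qquad AB+2A+2B=20\varepsilon^2 .$$
Choose $r_1,r_2\in\mathbb C$ near 1 with
$$\operatorname{Im}r_1=\varepsilon,\qquad \operatorname{Im}r_2=5\varepsilon,\qquad |r_1|^2=1+A,\qquad |r_2|^2=1+B .$$
Put
$$q(z)=(z-r_1)(z+r_2)=z^2+q_1z+q_0,\qquad q^*(z)=\overline{q(\bar z)},\qquad \theta=\frac{dz}{(z^2-1)^2}.$$
On $\mathbb C\setminus\{\pm1\}$ define $\Phi$ by
$$\begin{aligned}
\Phi_1+i\Phi_3&=q(z)q(-z)\,\theta,&\Phi_2+\Phi_4&=-i\,q(z)q^*(-z)\,\theta,\\
\Phi_1-i\Phi_3&=q^*(z)q^*(-z)\,\theta,&\Phi_2-\Phi_4&=-i\,q(-z)q^*(z)\,\theta .
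\end{aligned}$$
Clearly $\langle\Phi,\Phi\rangle=0$.

**The metric.** We have $2\langle\Phi,\bar\Phi\rangle=|P|^2|\theta|^2$, where
$$P=q(z)\overline{q(-z)}+q^*(z)\overline{q^*(-z)},\qquad \tfrac12\operatorname{Re}P=|z^2+\operatorname{Re}q_0|^2+(\operatorname{Im}q_0)^2-|q_1|^2|z|^2 .$$
Here $q_1=4i\varepsilon+o(\varepsilon)$ and $q_0=-1-6i\varepsilon+o(\varepsilon)$. For $|z|^2\le2$, the second term in $\frac12\operatorname{Re}P$ exceeds the third. For $|z|^2\ge2$, the first term does. So $P$ has no zero in $\mathbb C$, and $P\sim2|z|^4$ at infinity. The metric is therefore positive, and $1,-1,\infty$ are regular ends of multiplicity one.

**The immersion.** Put $\kappa=A+B+AB$, $\mu=r_1^2-1$, $\nu=r_2^2-1$, and
$$e_1=\tfrac12\log\Big|\frac{z-1}{z+1}\Big|,\qquad e_2=-\tfrac12\operatorname{Re}\frac z{z^2-1}-\tfrac12e_1 .$$
We have
$$q(z)q^*(-z)=(z^2-1-A-2i\varepsilon z)(z^2-1-B+10i\varepsilon z).$$
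By the relation between $A$ and $B$, its even part is $(z^2-1)^2+\kappa(z^2+1)$. Integration gives the single-valued functions
$$\begin{aligned}
X_1+iX_3&=\operatorname{Re}z-(\mu+\nu)e_1+\mu\nu\,e_2,\\
X_2&=\operatorname{Im}\Big(z-\frac{\kappa z}{z^2-1}\Big),\\
X_4&=4\varepsilon\log|z^2-1|+\varepsilon(5A-B)\operatorname{Re}\frac1{z^2-1}.
\end{aligned}$$
The involution $z\mapsto-\bar z$ fixes $X_2$ and $X_4$, and changes the signs of $X_1$ and $X_3$. So it suffices to find $z_0$ off the imaginary axis and a real $y$ with $X(z_0)=X(iy)$. Then $-\bar z_0$ has the same image.

**The triple point.** As $\varepsilon\to0$,
$$\kappa\sim10\varepsilon^2,\qquad 5A-B=(6T+o(1))\varepsilon^2\Lambda,\qquad \mu+\nu=12i\varepsilon+o(\varepsilon),$$
$$\operatorname{Re}(\mu\nu)\sim-20\varepsilon^2,\qquad \operatorname{Im}(\mu\nu)=(8T+o(1))\varepsilon^3\Lambda .$$
For $(U,V)$ in a compact subset of $\mathbb R\times(2,\infty)$, define $z_0$ by
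$$\frac1{z_0-1}=-U\varepsilon^{-2}-i\varepsilon^{-V}.$$
Then
$$e_1(z_0)=-\tfrac12V\Lambda+O(1),\qquad e_2(z_0)=\tfrac14U\varepsilon^{-2}+O(\Lambda),\qquad X_2(z_0)\sim5\varepsilon^{2-V}.$$
The function $X_2(iy)=y+\kappa y/(1+y^2)$ is an increasing homeomorphism of $\mathbb R$. Let $y\sim5\varepsilon^{2-V}$ be the solution of $X_2(iy)=X_2(z_0)$. Uniformly in $(T,U,V)$,
$$X_1(z_0)\to1-5U,\qquad \frac{X_3(z_0)}{\varepsilon\Lambda}\to6V+2TU,\qquad \frac{X_4(iy)-X_4(z_0)}{\varepsilon\Lambda}\to12V+3TU-16 .$$
The limit map has a nondegenerate zero at $(T,U,V)=(-80,\frac15,\frac{16}3)$. So for small $\varepsilon$, all three quantities vanish at nearby parameters. For those parameters,
$$X(z_0)=X(iy)=X(-\bar z_0).\qquad∎$$

The triple point has exactly $\sum d_j=3$ known preimages, which contradicts the conjectured strict inequality. I do not know whether a point can have more than $\sum d_j$ preimages.

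## 5. Proof of Theorem D

Let $z$ be a flat coordinate on the torus, with the end at $0$. Put
$$w=X_1+iX_2,\qquad u=X_3+X_4,\qquad v=X_3-X_4 .$$
Suppose that a Gauss map ramifies at the end. By [XM, Proposition 5.1 and §5.2], after a Lorentz transformation $w_z$ is a nonzero constant $e$, and $u_z$ and $v_z$ have double poles at $0$. Conformality gives
$$e\,d\bar w=-u_zv_z\,dz+|e|^2d\bar z,\qquad \langle X_z,X_{\bar z}\rangle=\frac{\big||e|^2+u_z\overline{v_z}\big|^2}{2|e|^2}.\tag{12}$$

Let $\mu$ be $\pi$ divided by the area of the torus. By Legendre's relation, there is a function $P=\wp+\text{const}$ such that $P\,dz+\mu\,d\bar z$ is exact. A real harmonic function on the punctured torus is determined up to a constant by its singular part. Hence
$$u_z=aP+\bar a\mu,\qquad v_z=bP+\bar b\mu,\qquad ab\ne0 .$$
After a boost, a dilation and a rotation of $z$, we may assume $a=\bar b=\exp(i\gamma/2)$. Then
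$$u_zv_z=(P+\mu)^2-2\mu(1-\cos\gamma)P .$$
By (12), the form
$$-(P+\mu)^2dz+E\,d\bar z,\qquad E=|e|^2-2\mu^2(1-\cos\gamma),\tag{13}$$
is exact.

**Suppose $E\le0$.** The function $P$ takes every value $\mu\exp(i\vartheta)$. At such a point,
$$u_z\overline{v_z}=2\mu^2(\cos\gamma+\cos\vartheta).$$
These values cover the interval $[-2\mu^2(1-\cos\gamma),0]$, which contains $-|e|^2$. By (12), the metric vanishes somewhere, a contradiction.

**Suppose $E>0$.** Let $\sqrt E\,dW$ be the form (13), and let $Y_3$ be a real function with $\partial_zY_3=P+\mu$. Then $(W,Y_3)$ is a non-planar conformal minimal immersion of the punctured torus into Euclidean $\mathbb R^3$. It has one end, of multiplicity 3.

Kusner's argument, recalled in [XM], now applies. After a translation the immersion is odd in $z$, so the three half-periods all map to the origin. The density there is at least the density 3 at infinity. The monotonicity formula forces the surface to be a cone, hence planar. This is again a contradiction. ∎
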